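\documentclass{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\comp}{{\rm comp}}
\newcommand{\odd}{{\rm odd}}
\newcommand{\para}[1]{\smallskip\noindent{\bf #1}}

\title{Maximum Matchings and Toughness in 5-Connected 1-Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is 1-planar if it can be drawn with at most one crossing on each edge. We study how large a matching a 5-connected 1-planar graph on $n$ vertices must have. The best known lower bound is $(2n+3)/5$, and Biedl (2019) conjectured that the answer is $n/2-O(1)$. We show that the conjecture is false and that the answer is $(3n+8)/7$: every such graph with $n\ge 23$ has a matching of this size, and infinitely many have no larger one.

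The lower bound follows from a sharp bound on toughness: a separating set $S$ of a 5-connected 1-planar graph leaves at most $(4|S|-8)/3$ components. The same method gives tight matching bounds for 1-planar graphs of minimum degree five that are only 2-, 3- or 4-connected.
\end{abstract}

\section{Introduction}\label{sec:intro}

Tutte~\cite{Tutte} proved that 4-connected planar graphs are Hamiltonian. In particular they have a (near-)perfect matching, one that misses at most one vertex. For planar graphs of lower connectivity, Nishizeki and Baybars~\cite{NB} found the best possible matching bounds in terms of connectivity and minimum degree.

This paper concerns the same question for \emph{1-planar} graphs, which can be drawn so that no edge is crossed twice. For 3-connected and 4-connected 1-planar graphs on $n$ vertices the tight bounds are $(n+12)/7$ and $(n+4)/3$~\cite{Biedl,BW}. For connectivity five, Biedl constructed arbitrarily large graphs in which every matching misses two vertices, and proposed that this is essentially the worst case.

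\begin{conjecture}[Biedl~\cite{Biedl}]\label{conj}
Every 5-connected 1-planar graph on $n$ vertices has a matching of size $n/2-O(1)$.
\end{conjecture}

The best known lower bound is $(2n+3)/5$, due to Biedl and Wittnebel~\cite{BW}, and it uses only that the minimum degree is five. They asked whether 5-connectivity gives more. Huang, Ouyang and Dong~\cite{HOD} restated Conjecture~\ref{conj} and posed the problem of finding the right bound. Our main result disproves the conjecture and determines this bound.

\begin{theorem}\label{thm:matching}
(a) Every 5-connected 1-planar graph on $n\ge 23$ vertices has a matching of size at least $(3n+8)/7$.
(b) For every $r\ge5$ there is a 5-connected 1-planar graph on $n=14r-12$ vertices with no matching larger than $(3n+8)/7$.
\end{theorem}

We bound components by counting faces, as in the work of Biedl, Biniaz, Irvine, Jain, Kindermann and Lubiw~\cite{Theta} on $\Theta_6$-graphs. Such a graph is a union of two planar graphs. They apply the Tutte-Berge formula and bound the number of components left by a set $S$, by showing that no component lies in a triangular face on $S$ in both planar graphs. Each component thus uses at least three of the roughly $4|S|$ triangles in two triangulations of $S$, and this gives the ratio $3/7$.

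A 1-planar graph is also a union of two planar graphs, and we show that the same ratio holds. The difficulty here is that components can cross one another, so a component need not lie in a single face and cannot be contracted. We cut components into pieces that can be contracted, and count triangles in a planarization. The outcome is our second result.

\begin{theorem}\label{thm:tough}
If $S$ is a separating set of a 5-connected 1-planar graph $G$, then $G\setminus S$ has at most $(4|S|-8)/3$ components.
\end{theorem}

We prove Theorems~\ref{thm:matching}(a) and~\ref{thm:tough} in Section~\ref{sec:bound}. In Section~\ref{sec:tight} we construct graphs that attain both bounds, so the infimum of the toughness of 5-connected 1-planar graphs is exactly $3/4$. In Section~\ref{sec:other} we keep minimum degree five and lower the connectivity.

\begin{theorem}\label{thm:degree}
A $k$-connected 1-planar graph with $n\ge23$ vertices and minimum degree at least five has a matching of size at least
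\[
\frac{2n+6}{5}\ \text{ if }k=2,\qquad \frac{13n+36}{31}\ \text{ if }k=3,\qquad \frac{3n+8}{7}\ \text{ if }k=4.
\]
Each bound is attained for infinitely many $n$.
\end{theorem}

\subsection{Background}

\para{Matchings and minimum degree.}
Biedl and Wittnebel~\cite{BW} proved that large 1-planar graphs of minimum degree 3, 4 and 5 have matchings of size $(n+12)/7$, $(n+4)/3$ and $(2n+3)/5$, respectively. All three bounds are tight, but the examples for the last one have a cut vertex. Huang, Ouyang and Dong~\cite{HOD} proved the tight bound $(3n+4)/7$ for minimum degree 6.

\para{Matchings and connectivity.}
Besides Biedl~\cite{Biedl}, Fabrici et al.~\cite{Fabrici} constructed 5-connected 1-planar graphs without a near-perfect matching; see the discussion in~\cite{ZHO}. We know of no earlier family in which linearly many vertices must stay unmatched. Positive results are known when the crossings are restricted. A 4-connected 1-planar graph is Hamiltonian if the endpoints of every crossing induce $K_4$~\cite{Fabrici}. Zhang, Huang and Ouyang~\cite{ZHO} obtained near-perfect matchings in 6-connected 1-planar graphs under a weaker local condition. Connectivity above five is not treated here.

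\para{Independent sets.}
The closest earlier result is the independent-set lemma of Biedl and Wittnebel~\cite{BW}. It implies Theorem~\ref{thm:tough} when every component is a single vertex. They also used it for components with three vertices, and thereby reached the bound $(3n+8)/7$ in the case that no component has five vertices. Our estimates for pieces that have neighbors only in $S$ follow theirs. What is added here is the treatment of components whose inner edges are crossed. Contraction of uncrossed edges also appears in~\cite{ZHO}. The concentric layout in Section~\ref{sec:tight} is modeled on Biedl's example~\cite{Biedl}.

\subsection{Preliminaries}

Graphs are simple unless they are called multigraphs. As usual, we assume that in a 1-planar drawing of a graph no edge crosses itself or an adjacent edge.

\para{Notation.}
The \emph{planarization} of a drawing replaces each crossing by a node of degree four. The \emph{length} of a face is the total length of its boundary walks, and a \emph{triangle} is a face of length three. For a vertex set $A$, let $N(A)$ be the set of vertices outside $A$ that have a neighbor in $A$. We write $\comp(G\setminus S)$ and $\odd(G\setminus S)$ for the numbers of components and of odd components of $G\setminus S$. The set $S$ is \emph{separating} if $\comp(G\setminus S)\ge2$. The \emph{toughness} of $G$ is the minimum of $|S|/\comp(G\setminus S)$ over separating sets.

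\para{The Tutte-Berge formula.}
We use the following form of the formula.

\begin{theorem}[Berge~\cite{Berge}]\label{thm:TB}
A maximum matching of $G$ misses exactly $\max_S\,(\odd(G\setminus S)-|S|)$ vertices, where $S$ ranges over all vertex sets.
\end{theorem}

A set that is not separating contributes at most 1 to this maximum. So if $\Delta\ge1$ and $\odd(G\setminus S)-|S|\le\Delta$ for all separating sets $S$, then $G$ has a matching of size at least $(n-\Delta)/2$.

\section{Bounding the Number of Components}\label{sec:bound}

Fix a 1-planar drawing of $G$, a vertex set $S$, and a family of disjoint nonempty sets of vertices outside $S$, called \emph{groups}. Assume that some group has at least two neighbors in $S$. For Theorem~\ref{thm:tough} the groups will be the components of $G\setminus S$; Section~\ref{sec:other} uses other choices. We first simplify the drawing.

\begin{lemma}\label{lem:reduce}
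The groups can be partitioned into sets, called \emph{pieces}, so that the following loopless multigraph $M$ has a 1-planar drawing with properties (i) and (ii). The vertices of $M$ are the pieces and the vertices of $S$. Each piece $A$ is joined by one edge, a \emph{spoke}, to each vertex of $N(A)\cap S$. Two pieces of the same group are joined by one edge, a \emph{link}, for each edge of $G$ between them. There are no other edges.
\begin{enumerate}
\item[(i)] Every link is crossed.
\item[(ii)] Two edges that cross belong to different groups and have no common endpoint.
\end{enumerate}
\end{lemma}

Here an edge \emph{belongs} to the group that contains its endpoints outside $S$.

\begin{proof}
Keep only $S$, the groups, the edges inside a group, and the edges between a group and $S$. Start with every vertex of every group as its own piece. Apply the first applicable rule below until none applies.
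\begin{enumerate}
\item Delete a loop.
\item Contract an uncrossed edge between two pieces, merging them.
\item If two edges of the same group cross, contract in the planarization all edges from this crossing to pieces, and delete the resulting loops. The pieces involved merge. An edge from the crossing to $S$ becomes an uncrossed edge at the merged piece.
\item If two edges join the same piece to the same vertex of $S$, delete one of them.
\end{enumerate}
Each rule keeps the drawing 1-planar and decreases the total number of edges and crossings, so the process ends. Only pieces of one group are ever merged. No edge between two different pieces of a group is lost, and no adjacency between a piece and a vertex of $S$ is lost. Hence the final multigraph is $M$.

Rule 2 gives (i). By Rule 3, crossing edges belong to different groups, so they share no piece. They share no endpoint in $S$ either, because this was so initially and the rules create no crossings and change no endpoints in $S$.
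\end{proof}

Let $H$ be the planarization of $M$. Its nodes are of three kinds: vertices of $S$, pieces, and crossings. By Lemma~\ref{lem:reduce}, $H$ is simple and no two nodes of the same kind are adjacent. So every triangle consists of a piece $A$, a vertex $s\in S$ and a crossing $x$. Its side $As$ is an uncrossed spoke. Its side $sx$ is part of a spoke, and its side $xA$ is part of the edge that crosses this spoke. The triangle has \emph{type 1} if the latter edge is a spoke, and \emph{type 2} if it is a link.

We use the following numbers for a piece $A$, and omit the argument $A$ when it is clear.
\begin{center}
\begin{tabular}{ll}
$u,\ y,\ z$ & spokes at $A$ that are uncrossed, crossed by a spoke, crossed by a link\\
$d=u+y+z$ & all spokes at $A$\\
$m$ & links at $A$\\
$\deg=d+m$ & the degree of $A$\\
$t_1,\ t_2$ & triangles at $A$ of type 1 and of type 2\\
$t=t_1+t_2$ & all triangles at $A$\\
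$h$ & corners at $A$ that lie in faces of length at least six
\end{tabular}
\end{center}

\begin{lemma}\label{lem:euler}
Summing over all pieces, $\displaystyle\sum_A\left(\deg+\,d-4-t+\tfrac23h\right)\le 4|S|-8$.
\end{lemma}

\begin{proof}
Suppose that $M$ has $P$ pieces, $E$ edges and $X$ crossings. Then $H$ has $|S|+P+X$ nodes and $E+2X$ edges. By Euler's formula it has at least $2-|S|-P+E+X$ faces. Writing $|F|$ for the length of a face $F$, we get
\[
\sum_F(|F|-4)\ \le\ 2(E+2X)-4(2-|S|-P+E+X)\ =\ 4|S|-8-(2E-4P).
\]
Also $2E-4P=\sum_A(m+2d-4)=\sum_A(\deg+\,d-4)$.

Since $H$ is simple and has at least two edges, every face has length at least three. A triangle contributes $-1$ to the left side and contains exactly one piece. A face with $|F|\ge6$ contributes $|F|-4\ge\frac23\cdot\frac{|F|}2$, and at most half of its corners are at pieces. The other faces contribute at least 0. So the left side is at least $\sum_A(\frac23h-t)$.
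\end{proof}

The next lemma limits the number of triangles around a piece. It loosely resembles the lemma in~\cite{Theta} that a component cannot lie in a triangle twice.

\begin{lemma}\label{lem:triangles}
Every piece satisfies $t_1\le y$, $t_2\le m$ and $t\le2u$. Consequently
\[
z\le\deg-\,u-t\qquad\text{and}\qquad t-u\le\lfloor \deg/3\rfloor .
\]
\end{lemma}

\begin{proof}
Each triangle at $A$ uses one side of an uncrossed spoke at $A$, so $t\le2u$. It also uses a crossed edge $e$ at $A$, say with crossing $x$, and it occupies a corner at $x$ between $A$ and a vertex of $S$. The edge that crosses $e$ has at most one endpoint in $S$. Hence $e$ is used by at most one triangle at $A$, and by none if $e$ is crossed by a link. This gives $t_1\le y$ and $t_2\le m$.

It follows that $t\le y+m=\deg-\,u-z$. Thus $t-u\le u$ and $t-u\le\deg-\,2u$. Twice the first inequality plus the second gives $3(t-u)\le\deg$.
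\end{proof}

\begin{lemma}\label{lem:piece}
If a piece has $\deg\ge5$, then $\deg+\,d-4-t\ \ge\ \frac35d+\frac12z-\frac25t_2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:triangles}, the left side minus the right side is
\begin{align*}
\deg-\,4+\tfrac25(u+y+z)-t_1-\tfrac35t_2-\tfrac12z
&\ \ge\ \deg-\,4+\tfrac25u-\tfrac35t-\tfrac1{10}z && (y\ge t_1)\\
&\ \ge\ \tfrac9{10}\deg-\,4-\tfrac12(t-u) && (z\le\deg-\,u-t)\\
&\ \ge\ \tfrac9{10}\deg-\,4-\tfrac12\lfloor\deg/3\rfloor .
\end{align*}
The last expression is 0 for $\deg=5$. For $\deg\ge6$ it is at least $\frac{11}{15}\deg-\,4>0$.
\end{proof}

It remains to pay for the triangles of type 2. Call a crossing \emph{mixed} if it involves a spoke and a link. There are $\sum_A z$ mixed crossings. Every triangle of type 2 lies at a mixed crossing, next to the part of the spoke that leads to $S$. So a mixed crossing has at most two such triangles; call it \emph{full} if it has two. If $b$ is the number of full crossings, then
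\begin{equation}\label{eq:mixed}
\sum_A t_2\ \le\ \sum_A z+b\qquad\text{and}\qquad b\le\sum_A z .
\end{equation}
A full crossing forces two pieces of one group to have a common neighbor in $S$, and we use this redundancy.

\begin{lemma}\label{lem:full}
$\sum_A d-\frac12b\ \ge\ \sum_K|N(K)\cap S|$, where $K$ ranges over the groups.
\end{lemma}

\begin{proof}
Fix a group $K$ and a vertex $s\in N(K)\cap S$. Let $d'\ge1$ be the number of spokes from pieces of $K$ to $s$. Let $b'$ be the number of full crossings whose link belongs to $K$ and whose spoke ends at $s$. Every full crossing is counted for exactly one pair $(K,s)$, so it suffices to show that $d'-b'/2\ge1$.

This is clear if $b'=0$. If a link $AB$ has one of these $b'$ crossings, then the two triangles there use a side of the spoke $As$ and a side of the spoke $Bs$. Thus $d'\ge2$. The $d'$ spokes have $2d'$ sides, so $b'\le d'$. Hence $d'-b'/2\ge d'/2\ge1$.
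\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tough}]
Let the groups be the components of $G\setminus S$. If $A$ is a nonempty subset of a component, then $N(A)$ separates $A$ from any other component, so $|N(A)|\ge5$. In particular every component has at least five neighbors in $S$, and every piece has $\deg(A)\ge|N(A)|\ge5$. Therefore
\begin{align*}
4|S|-8&\ \ge\ \tfrac35\sum_A d+\tfrac12\sum_A z-\tfrac25\sum_A t_2 &&\text{(Lemmas~\ref{lem:euler} and~\ref{lem:piece})}\\
&\ \ge\ \tfrac35\sum_A d-\tfrac3{10}b &&\text{(by \eqref{eq:mixed})}\\
&\ \ge\ \tfrac35\cdot5\,\comp(G\setminus S) &&\text{(Lemma~\ref{lem:full}).}\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matching}(a)]
Let $S$ be separating and put $c=\comp(G\setminus S)$. Since $c+|S|\le n$, Theorem~\ref{thm:tough} gives
\[
7\,(\odd(G\setminus S)-|S|)\ \le\ 7(c-|S|)\ =\ 2(3c-4|S|)+(c+|S|)\ \le\ n-16 .
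\]
We have $(n-16)/7\ge1$ because $n\ge23$. By Theorem~\ref{thm:TB}, a maximum matching misses at most $(n-16)/7$ vertices, so it has at least $(3n+8)/7$ edges.
\end{proof}

\section{Graphs That Attain the Bound}\label{sec:tight}

We now prove Theorem~\ref{thm:matching}(b). Our graphs resemble the extreme case of the count in~\cite{Theta}: every component occupies a triangle in one planar subgraph and a quadrilateral in the other.

\para{The construction.}
Fix $r\ge5$. Draw $r$ concentric 6-cycles, called \emph{rows}, with the vertices of each indexed by $\mathbb Z_6$. The annulus between two consecutive rows is a \emph{strip}. In a given strip, let $p_0,\dots,p_5$ be the earlier row and $q_0,\dots,q_5$ the later one. Put eight \emph{new vertices} into the strip, four for each $j\in\{0,3\}$, as follows.
\begin{center}
\begin{tabular}{c|l|l}
vertex & rung & neighbors\\ \hline
$\alpha_j$ & $p_jq_j$ & $p_{j-1},\ p_j,\ q_{j-1},\ q_j,\ q_{j+1}$\\
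$\beta_j$ & $p_jq_{j+1}$ & $p_j,\ p_{j+1},\ q_j,\ q_{j+1},\ q_{j+2}$\\
$\gamma_j$ & $p_{j+1}q_{j+2}$ & $p_j,\ p_{j+1},\ p_{j+2},\ q_{j+1},\ q_{j+2}$\\
$\delta_j$ & $p_{j+2}q_{j+2}$ & $p_{j+1},\ p_{j+2},\ p_{j+3},\ q_{j+2},\ q_{j+3}$
\end{tabular}
\end{center}
The \emph{rungs} are guide curves across the strip, not edges. They cut the strip into \emph{cells} that are alternately triangles and quadrilaterals. Each new vertex sits on its rung and is adjacent to the five corners of the two cells that meet there.

Finally, \emph{fold} the two extreme rows. In the first row identify $p_j$ with $p_{-j}$, in the last row identify $q_j$ with $q_{4-j}$, and merge parallel row edges. Each of these two rows becomes a path on four vertices. Call the result $G_r$, and call the rows $2,\dots,r-1$ \emph{inner}.

A strip has two symmetries: the shift of all indices by 3, and the reflection $p_j\leftrightarrow q_{2-j}$. The shift respects each fold, and the reflection turns one fold into the other. By the table, no new vertex is adjacent to both $p_1$ and $p_5$, or to both $p_2$ and $p_4$. With the reflection, this shows that $G_r$ is simple and that every new vertex has five distinct neighbors.

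\begin{lemma}
$G_r$ is 1-planar.
\end{lemma}

\begin{proof}
Draw the two edges from a new vertex to the ends of its rung along the rung. Draw its other edges inside the two adjacent cells. Consider a cell with new vertices $v$ and $w$ on its two rungs. For each row edge $ss'$ of the cell, with $s$ on the rung of $v$ and $s'$ on the rung of $w$, the cell contains the edges $vs'$ and $ws$. It contains no other edges in its interior. Drawn as chords of the cell, $vs'$ and $ws$ cross each other and nothing else. On the sphere each extreme row bounds an empty disk, and the fold collapses this disk without creating a crossing.
\end{proof}

\begin{lemma}
$G_r$ is 5-connected.
\end{lemma}

\begin{proof}
A \emph{$k$-fan} from a vertex $v$ to a row is a set of $k$ paths from $v$ to that row that share only $v$. We use three families of paths, which can be read from the table.

(1) In a strip between inner rows, the six paths $p_j\alpha_jq_j$, $p_{j+1}\beta_jq_{j+1}$ and $p_{j+2}\gamma_jq_{j+2}$, for $j\in\{0,3\}$, are disjoint. Concatenating them gives six disjoint paths, each of which meets every inner row.

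(2) In such a strip, every vertex of either row has a 3-fan to the other row that avoids the rest of its own row. By symmetry it suffices to list the continuations from three vertices:
\[
p_0:\ \alpha_0q_0,\ \beta_0q_1,\ \gamma_0q_2;\qquad
p_1:\ \beta_0q_1,\ \gamma_0q_2,\ \delta_0q_3;\qquad
p_2:\ \gamma_0q_2,\ \delta_0q_3,\ \alpha_3q_4 .
\]

(3) Every vertex of a folded row has a 5-fan to the adjacent row. By symmetry it suffices to consider $p_0$ and $p_1=p_5$ in the first row:
\[
p_0:\ \alpha_0q_0,\ \beta_0q_1,\ \gamma_0q_2,\ p_1\delta_0q_3,\ \delta_3q_5;\qquad
p_1:\ \alpha_0q_0,\ \beta_0q_1,\ \gamma_0q_2,\ \delta_0q_3,\ \gamma_3q_4 .
\]

Now delete a set $Z$ of at most four vertices. Some path $\Pi$ from (1) survives, and we show that every remaining vertex is connected to $\Pi$. Call an inner row \emph{damaged} if it contains at least two vertices of $Z$. An undamaged inner row stays connected and meets $\Pi$. Such a row exists, since there are at least three inner rows and at most two are damaged.

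At most two vertices of $Z$ lie outside any given damaged row. By (2), every remaining vertex of that row can therefore reach each adjacent inner row. Moving row by row, it reaches an undamaged one. By (3), every remaining vertex of a folded row reaches an inner row. Finally, every remaining new vertex keeps one of its five neighbors, and these all lie in rows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matching}(b)]
Let $S$ be the set of row vertices of $G_r$. Then $|S|=6r-4$. There are $8(r-1)$ new vertices, so $n=14r-12$. The new vertices are independent, so every edge has an endpoint in $S$. Hence no matching has more than $|S|=(3n+8)/7$ edges.
\end{proof}

Moreover $\comp(G_r\setminus S)=8r-8=(4|S|-8)/3$, so Theorem~\ref{thm:tough} is tight as well.

\para{Remark.}
In $G_r$ the four endpoints of every crossing induce $K_4$ minus one edge. So the bounds remain tight when each crossing is a single edge short of the condition that guarantees a Hamiltonian cycle in~\cite{Fabrici}.

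\section{Other Bounds for Minimum Degree Five}\label{sec:other}

In this section we prove Theorem~\ref{thm:degree}. Let $G$ be $k$-connected and 1-planar with minimum degree at least five, where $k\in\{2,3,4\}$. We no longer bound the number of all components, only the number of small odd ones.

\para{Weights of pieces.}
For any choice of groups as in Section~\ref{sec:bound}, give each piece the weight
\[
f=\deg+\,d-4-t_1-\tfrac56t_2-\tfrac13z+\tfrac23h .
\]
By \eqref{eq:mixed} we have $\sum_A t_2\le2\sum_A z$, so Lemma~\ref{lem:euler} gives
\begin{equation}\label{eq:total}
\sum_A f\le4|S|-8 .
\end{equation}
Since $y\ge t_1$, we have $d\ge\frac12d+\frac12u+\frac12t_1+\frac13z$. Substituting this and using $t-u\le\lfloor\deg/3\rfloor$ gives
\begin{equation}\label{eq:f}
f\ \ge\ g(\deg)+\tfrac12d-\tfrac13t_2,\qquad\text{where } g(i)=i-4-\tfrac12\lfloor i/3\rfloor .
\end{equation}
Note that $g(4)=-\frac12$, $g(5)=\frac12$, and $g(i)\ge\frac56i-4\ge1$ for $i\ge6$.

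\begin{lemma}\label{lem:weights}
(a) A piece without links has $f\ge\frac23$ if $d=3$, has $f\ge\frac32$ if $d=4$, and has $f\ge3$ if $d\ge5$.
(b) A piece with $\deg\ge5$ has $f\ge d/4$.
\end{lemma}

\begin{proof}
(a) Here $t_2=0$, so the cases $d\ge4$ follow from \eqref{eq:f}. Let $d=3$, so that $f=2-t_1-\frac13z+\frac23h$. If $t_1=0$, then $f\ge1$. If $t_1=1$, then $u,y\ge1$, so $z\le1$ and $f\ge\frac23$.

Otherwise $t_1=2$, $u=1$ and $y=2$. Both triangles at the piece $A$ use its uncrossed spoke $As$. Hence the other two spokes of $A$ are crossed by two different spokes $sB$ and $sB'$, say at $x$ and $x'$. There are no parallel spokes, so $B\ne B'$. The face at the third corner of $A$ has $B,x,A,x',B'$ consecutively on its boundary. As $B$ and $B'$ are distinct and nonadjacent in $H$, this face has length at least six. Thus $h\ge1$ and $f\ge\frac23$.

(b) By \eqref{eq:f} we need $g(\deg)\ge\frac13t_2-\frac14d$. Lemma~\ref{lem:triangles} gives $t_2\le\min\{2d,\,\deg-\,d\}$. For $\deg=5$, the right side is at most $0$, $\frac5{12}$ and $\frac12$ when $d=0$, $d=1$ and $d\ge2$, respectively. For $\deg\ge6$, use $d\ge\frac12t_2$ and $t_2\le\frac23\deg$ to get
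\[
\tfrac13t_2-\tfrac14d\ \le\ \tfrac5{24}t_2\ \le\ \tfrac5{36}\deg\ \le\ \tfrac56\deg-\,4 .\qedhere
\]
\end{proof}

\para{Lower bounds.}
Fix a separating set $S$, and let $c_i$ be the number of components of $G\setminus S$ with $i$ vertices. Put $\omega_2=0$, $\omega_3=\frac23$ and $\omega_4=1$.

\begin{lemma}\label{lem:small}
$3c_1+2c_3+\omega_kc_5\le4|S|-8$.
\end{lemma}

\begin{proof}
We choose groups inside the components so that the pieces in each component have the total weight claimed for it. The lemma then follows from \eqref{eq:total}, or from $|S|\ge2$ if no group is chosen.

In a component with one or three vertices, make each vertex a group. Such a vertex has at least five or at least three neighbors in $S$, respectively. By Lemma~\ref{lem:weights}(a), the component has weight at least 3 or at least 2.

Let $k\ge3$ and let $K$ be a component with five vertices. If a vertex of $K$ has at least four neighbors in $S$, take this vertex alone as a group; its weight is at least $\frac32$. Otherwise take $K$ as a group. In this case $K$ has minimum degree at least two, and since it has only five vertices it has no bridge. Also $K$ has at least $k$ neighbors in $S$. If $K$ is a single piece, its weight is at least $\omega_k$ by Lemma~\ref{lem:weights}(a). If all its pieces have $\deg\ge5$, its weight is at least $k/4\ge\omega_k$ by Lemma~\ref{lem:weights}(b).

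In the remaining case some piece $A\ne K$ has $d+m\le4$, and $m\ge2$ because $K$ has no bridge. Put $a=|A|$. Each vertex of $A$ has at least $6-a$ edges that leave $A$, and at most $d$ of them go to $S$. Hence
\[
m\ \ge\ a(6-a-d)\ \ge\ a(2-a+m).
\]
For $m\ge2$ this forces $a=4$, $m=2$ and $d=2$. By \eqref{eq:f}, $f(A)\ge-\frac12+1-\frac23=-\frac16$. The other piece of $K$ is a single vertex with $m=2$ and $d\ge3$, so its weight is at least $\frac12+\frac32-\frac23=\frac43$. The total is at least $\frac76>\omega_k$.
\end{proof}

In the sums below, $K$ ranges over all odd components of $G\setminus S$. Those with at least seven vertices contribute at most 0. By Lemma~\ref{lem:small} and $|S|\ge2$,
\begin{align*}
k=2:&\quad \textstyle\sum_K(5-|K|)\le4c_1+2c_3\le\frac43(4|S|-8)\le6|S|-12,\\
k=3:&\quad \textstyle\sum_K(31-5|K|)\le26c_1+16c_3+6c_5\le36|S|-72,\\
k=4:&\quad \textstyle\sum_K(7-|K|)\le6c_1+4c_3+2c_5\le8|S|-16 .
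\end{align*}
Since $\sum_K|K|\le n-|S|$, it follows that $\odd(G\setminus S)-|S|$ is at most
\[
\frac{n-12}5,\qquad\frac{5n-72}{31},\qquad\frac{n-16}7,
\]
respectively. Each of these is at least 1 for $n\ge23$, so Theorem~\ref{thm:TB} gives the three bounds of Theorem~\ref{thm:degree}.

\para{Tight examples.}
For $k=4$ take the graphs $G_r$. The other two families modify examples from~\cite{BW}. Both use the 1-planar drawing of $K_6$ as a triangular prism with both diagonals in each quadrilateral. Its outer face is an uncrossed triangle.

For $k=2$, take $c\ge5$ copies of $K_6$ that share one outer vertex $s$. Join another outer vertex of each copy to one further vertex $s'$. The graph is 2-connected and 1-planar, has minimum degree five, and has $n=5c+2$ vertices. Deleting $s$ and $s'$ leaves $c$ odd components, so no matching is larger than $2c+2=(2n+6)/5$.

For $k=3$, take a triangulation $T$ of the sphere with $\ell\ge4$ vertices. In every face, and for every corner $v$ of that face, put a vertex $v^*$ on the segment from $v$ to the center of the face. Join $v^*$ to all three corners. The edge $vv^*$ is uncrossed, and the other two edges at $v^*$ are crossed once each. Now replace $vv^*$ by a thin copy of $K_6$ with outer triangle $v,v',v''$. Let $v'$ and $v''$ each take over one of the two crossed edges of $v^*$.

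The resulting graph is 1-planar with minimum degree five. It is 3-connected, because $T$ is 3-connected and every inserted $K_5$ is joined to $T$ by three disjoint edges. It has $n=\ell+15(2\ell-4)=31\ell-60$ vertices, and deleting $T$ leaves $6\ell-12$ odd components. So every matching misses at least $5\ell-12$ vertices and has at most $13\ell-24=(13n+36)/31$ edges. This completes the proof of Theorem~\ref{thm:degree}.

\section{Conclusions and Open Problems}

The tight matching bound for 5-connected 1-planar graphs is $(3n+8)/7$, so Conjecture~\ref{conj} fails by a linear term. Together with the bound of~\cite{BW} for graphs with a cut vertex, Theorems~\ref{thm:matching} and~\ref{thm:degree} give the tight bound for minimum degree five at every connectivity.

Our argument for larger components needs every piece to have degree at least five. What is the smallest possible toughness of 4-connected 1-planar graphs? It would also be interesting to extend Theorem~\ref{thm:degree} to minimum degree six and seven. For minimum degree seven, Biedl and Wittnebel~\cite{BW} ask whether $(11n+12)/23$ is the right bound, and our results do not decide this.

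\begin{thebibliography}{99}

\bibitem{Berge}
C.~Berge.
Sur le couplage maximum d'un graphe.
\emph{C. R. Acad. Sci. Paris}, 247:258--259, 1958.

\bibitem{Biedl}
T.~Biedl.
Are highly connected 1-planar graphs Hamiltonian?
arXiv:1911.02153, 2019.

\bibitem{Theta}
T.~Biedl, A.~Biniaz, V.~Irvine, K.~Jain, P.~Kindermann, and A.~Lubiw.
Maximum matchings and minimum blocking sets in $\Theta_6$-graphs.
arXiv:1901.01476, 2019.

\bibitem{BW}
T.~Biedl and J.~Wittnebel.
Matchings in 1-planar graphs with large minimum degree.
\emph{J. Graph Theory}, 99:217--230, 2022.

\bibitem{Fabrici}
I.~Fabrici, J.~Harant, T.~Madaras, S.~Mohr, R.~Sot\'ak, and C.~T. Zamfirescu.
Long cycles and spanning subgraphs of locally maximal 1-planar graphs.
\emph{J. Graph Theory}, 95:125--137, 2020.

\bibitem{HOD}
Y.~Huang, Z.~Ouyang, and F.~Dong.
On the size of matchings in 1-planar graph with high minimum degree.
\emph{SIAM J. Discrete Math.}, 36(4):2570--2584, 2022.

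\bibitem{NB}
T.~Nishizeki and I.~Baybars.
Lower bounds on the cardinality of the maximum matchings of planar graphs.
\emph{Discrete Math.}, 28:255--267, 1979.

\bibitem{Tutte}
W.~T. Tutte.
A theorem on planar graphs.
\emph{Trans. Amer. Math. Soc.}, 82:99--116, 1956.

\bibitem{ZHO}
L.~Zhang, Y.~Huang, and Z.~Ouyang.
Near-perfect matchings in highly connected 1-planar graphs with a local crossing constraint.
arXiv:2602.05267, 2026.

\end{thebibliography}

\end{document}
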